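\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ksp}{K_0^{\mathrm{split}}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Indec}{Indec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Image}{Im}
\newcommand{\oind}{\overline{\ind}}

\begin{document}

\title[$c$-vectors and $\fsl_\infty$: a short proof]
{A short proof of the correspondence between $c$-vectors of type $A_\infty$ and Borel subalgebras of $\fsl_\infty$}
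\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J{\o}rgensen and Yakimov classified the maximal ideals in the poset of positive $c$-vectors of an Igusa--Todorov cluster category of type $A_\infty$, and identified them with the sets of roots of Borel subalgebras of $\fsl_\infty$ and $\fsl_n$. We give a short proof of their theorem in full, together with the duality and the two formulae for $c$-vectors of 2-Calabi--Yau categories on which it rests.

The categorical part takes one octahedron and one exact sequence. The combinatorial part is governed by a single lemma on nested intervals of the circle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$c$-vectors and root systems}
If the initial quiver of a cluster algebra is an orientation of a Dynkin diagram, then its positive $c$-vectors are the positive roots of the corresponding simple Lie algebra. This link goes back to Fomin and Zelevinsky \cite{FZ2,FZ4}. Nakanishi--Stella \cite{NS} studied it for all seeds of finite type, and N\'ajera Ch\'avez \cite{NC} for acyclic cluster algebras.

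Building on the work of Dehy--Keller \cite{DK} on indices, J{\o}rgensen and Yakimov \cite{JY} defined $c$-vectors for any two cluster tilting subcategories of a 2-Calabi--Yau (2-CY) category, whether or not they are connected by mutations. For the cluster categories of type $A_\infty$ of Igusa--Todorov \cite{IT}, they showed that the positive $c$-vectors are assembled from the root systems of Borel subalgebras of $\fsl_\infty$ and $\fsl_n$. This is Theorem \ref{main} below.

The purpose of this paper is to give a simpler proof of that theorem. We also prove the two general theorems of \cite{JY} that lead up to it, so that no result of \cite{JY} is assumed.

\subsection{The theorems on 2-CY categories}
Let $\cC$ be an essentially small, Hom-finite, Krull--Schmidt, 2-CY triangulated category over an algebraically closed field $k$, with suspension $\Sigma$. Let $\cT$ and $\cU$ be cluster tilting subcategories. The split Grothendieck group $\Ksp(\cT)$ is free on the set $\Indec(\cT)$ of isomorphism classes of indecomposables, and we write $[t]^*\in\Ksp(\cT)^*=\Hom(\Ksp(\cT),\ZZ)$ for the coordinate functions. For $x\in\cC$, choose triangles
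\begin{equation}\label{resolutions}
t_1\to t_0\to x\to\Sigma t_1,\qquad x\to t^0\to t^1\to\Sigma x\qquad(t_i,t^i\in\cT).
\end{equation}
The index of $x$, and its index in the opposite category, are
\[
\ind_\cT(x)=[t_0]-[t_1],\qquad \oind_\cT(x)=[t^0]-[t^1].
\]
The first theorem is a categorical form of Nakanishi--Zelevinsky duality \cite{NZ}. In finite rank it is due to Demonet--Iyama--Jasso \cite{DIJ}.

\begin{theorem}[{\cite[Theorem 1.2]{JY}}]\label{duality}
The homomorphisms $\ind_\cT\colon\Ksp(\cU)\to\Ksp(\cT)$ and $\oind_\cU\colon\Ksp(\cT)\to\Ksp(\cU)$ are mutually inverse.
\end{theorem}

Hence each $u\in\Indec(\cU)$ determines a unique \emph{$c$-vector} $c_\cT(u,\cU)\in\Ksp(\cT)^*$ by
\[
\langle c_\cT(u,\cU),\ind_\cT(v)\rangle=\delta_{uv}\qquad\text{for all } v\in\Indec(\cU).
\]
It is clearly nonzero. We order $\Ksp(\cT)^*$ by comparing values on $\Indec(\cT)$, and call a $c$-vector \emph{positive} if it is $\geq0$. Let $[\Sigma\cT]$ denote the ideal of morphisms factoring through $\Sigma\cT$.

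\begin{theorem}[{\cite[Theorem 1.3]{JY}}]\label{formulae}
Let $u\in\Indec(\cU)$ and $c=c_\cT(u,\cU)$.
\begin{enumerate}
\item We have $c=[u]^*\circ\oind_\cU|_{\Ksp(\cT)}$.
\item Suppose that the quivers of the cluster tilting subcategories of $\cC$ have no loops or $2$-cycles. Let $u^*\to b\to u\xrightarrow{\delta}\Sigma u^*$ be the exchange triangle of $\cU$ ending in $u$. Then $c$ is positive if and only if $\delta\notin[\Sigma\cT]$, in which case
\[
\langle c,[t]\rangle=\rank\big(\Hom(t,\delta)\colon\Hom(t,u)\to\Hom(t,\Sigma u^*)\big)\qquad\text{for all }t\in\cT.
\]
\end{enumerate}
\end{theorem}

As $\cU$ and $u$ vary, the positive $c$-vectors form a poset $C^+_\cT(\cC)$. An \emph{ideal} of a poset is a nonempty, downward closed subset containing an upper bound for any two of its elements. Maximal ideals are not required to be proper.

\subsection{The theorem on Borel subalgebras of $\fsl_\infty$}
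For a totally ordered set $Y$, let
\[
\Delta^+(Y)=\{\epsilon_z-\epsilon_x\mid x<z\text{ in }Y\}\subset\bigoplus_{y\in Y}\ZZ\epsilon_y.
\]
For $|Y|=n$ this is the set of positive roots of $\fsl_n$. For countably infinite $Y$ it is the set of roots of a Borel subalgebra of $\fsl_\infty$ containing the diagonal matrices, and all of these arise in this way \cite{DP}. Call $Y$ \emph{sequential} if each element other than a greatest one has an immediate successor, and each element other than a least one has an immediate predecessor. If $Y$ has a least element, let $Y_\ext$ be obtained by adjoining a new least element $-\infty$. Otherwise let $Y_\ext=Y$. Two subsets of abelian groups are \emph{additively isomorphic} if an isomorphism between their spans carries one onto the other.

The cluster category $\cC(Z)$ of type $A_\infty$ is attached to an infinite discrete set $Z\subset S^1$ with two-sided limit points. Its cluster tilting subcategories $\cT(T)$ correspond to the triangulations $T$ of $Z$; the terminology is recalled in Section \ref{background}. We call a point of $S^1$ a \emph{tip} of $T$ if it is an ear of $T$ or the limit point of a leapfrog of $T$. For distinct tips $e,f$, let $T(e,f)$ be the set of diagonals in $T$ which cross the chord $\{e,f\}$, ordered from $e$ to $f$. Put
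\[
C^+=C^+_{\cT(T)}(\cC(Z)),\qquad
X_{e,f}=\{c\in C^+\mid \langle c,[t]\rangle=0\text{ for all }t\in T\setminus T(e,f)\}.
\]

\begin{theorem}[{\cite[Theorem 1.4]{JY}}]\label{main}
Let $T$ be any triangulation of $Z$.
\begin{enumerate}
\item The assignment $\{e,f\}\mapsto X_{e,f}$ is a bijection from the unordered pairs of distinct tips of $T$ to the maximal ideals of $C^+$.
\item If the dual quiver $Q_T$ has no cycles, then $C^+$ is its own unique maximal ideal.
\item Let $e\ne f$ be tips and $Y=T(e,f)$. Then $X_{e,f}$ is additively isomorphic to $\Delta^+(Y_\ext)$. This is the set of roots of a Borel subalgebra of $\fsl_\infty$ if $Y$ is infinite, and of $\fsl_{n+1}$ if $|Y|=n$.
\item As $Z$ and $T$ vary, the Borel subalgebras of $\fsl_\infty$ obtained in \textup{(3)} are exactly those given by countably infinite sequential ordered sets.
\end{enumerate}
\end{theorem}

The introduction of \cite{JY} has $\fsl_n$ for $\fsl_{n+1}$ in (3). This is a misprint, and the form above agrees with \cite[Theorem 8.12]{JY}.

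\subsection{Relation to earlier proofs}
We know of no proof of Theorem \ref{main} besides the original one. Ours is simpler in three respects.
\begin{enumerate}
\item[(a)] Theorems \ref{duality} and \ref{formulae} are proved directly. The proofs in \cite{JY} use the basis theorem, the sign coherence theorem and the mutation rule for indices from \cite{DK}, and two propositions of Palu \cite{P}. None of these is needed here.
\item[(b)] The support of a $c$-vector is read off from its exchange quadrilateral. We do not construct the triangles of $T$, or identify images and indecomposable objects in the module category of $\cT(T)$, as is done in \cite[Section 7]{JY}.
\item[(c)] Maximal ideals are found without first classifying all ideals. One statement, Lemma \ref{chain}, supplies the ends of a support, the successors in $Y$, the tips of an ideal and the cycle needed for (2).
\end{enumerate}
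The intermediate results of \cite{JY} that are bypassed in (b) and (c) are not reproved.

Theorems \ref{duality} and \ref{formulae} have been revisited in other settings by Reid \cite{R}, Gorsky--Nakaoka--Palu \cite{GNP} and Grabowski--Pressland \cite{GP}. Our proof of Theorem \ref{duality} is the usual additivity argument for indices, cut down to the case needed, and we claim no novelty for it. Our proof of Theorem \ref{formulae}(2) keeps the comparison of images from \cite[Lemma 4.2]{JY}. It is also close to \cite[Section 4]{R}, where, in finite rank, an entry of a $c$-vector is written as a difference of two dimensions, one of which vanishes.

For finite polygons, the descriptions of $c$-vectors by quadrilaterals and by paths in the dual tree are well known \cite{FT,NS,GM}. Handling a tree through its nested half-spaces is a standard device; see \cite{Du}. The crossing argument in Lemma \ref{chain} is adapted from \cite[Lemma 6.1]{JY}. The isomorphism in Proposition \ref{roots} is the inverse of the one in \cite[Lemma 8.13]{JY}. Proposition \ref{realize} modifies the fan construction of \cite[Proposition 8.6]{JY} so that the resulting ideal is maximal, a step left to the reader in \cite[Remark 9.2]{JY}.

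Section \ref{categorical} proves Theorems \ref{duality} and \ref{formulae}. Section \ref{background} recalls the categories $\cC(Z)$, and Section \ref{caps} contains the lemma on nested intervals. Sections \ref{cvectors}--\ref{ideals} determine the positive $c$-vectors and prove Theorem \ref{main}.

\section{Duality and the two formulae for $c$-vectors}\label{categorical}

\subsection{Cluster tilting subcategories}
A full subcategory $\cT\subseteq\cC$ is \emph{cluster tilting} if it is functorially finite and
\[
\cT=\{x\mid\Hom(\cT,\Sigma x)=0\}=\{x\mid\Hom(x,\Sigma\cT)=0\}.
\]
The notion is self-dual. We use two standard facts.
\begin{enumerate}
\item[(C1)] The triangles \eqref{resolutions} exist \cite[Section 2.1]{KR}, and the two indices do not depend on their choice \cite[Section 2.1]{P}, \cite[Section 2]{DK}.
\item[(C2)] For $u\in\Indec(\cU)$ there is a unique indecomposable $u^*\not\cong u$ which can replace $u$ in $\cU$ to give a cluster tilting subcategory, and there is a nonsplit exchange triangle $u^*\to b\to u\xrightarrow{\delta}\Sigma u^*$. In the absence of loops and $2$-cycles, $\Hom(u,\Sigma u^*)=k\delta$. See \cite[Theorem 5.3]{IY} and \cite[Section II.1]{BIRS}.
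\end{enumerate}

\subsection{Proof of Theorem \ref{duality}}
Given $u\in\cU$, choose triangles $t_1\to t_0\to u$ and $t_0\to u^0\to u^1$ with $t_i\in\cT$ and $u^i\in\cU$. By the octahedral axiom, the cone $x$ of the composite $t_1\to t_0\to u^0$ lies in a triangle $u\to x\to u^1\to\Sigma u$. This splits because $\Hom(\cU,\Sigma\cU)=0$. So there is a triangle $t_1\to u^0\to u\oplus u^1$, and
\[
\oind_\cU\big(\ind_\cT(u)\big)=\oind_\cU(t_0)-\oind_\cU(t_1)
=\big([u^0]-[u^1]\big)-\big([u^0]-[u]-[u^1]\big)=[u].
\]
The same identity in $\cC^{\mathrm{op}}$, with $\cT$ and $\cU$ interchanged, says that the other composite is the identity too. \qed

\subsection{Proof of Theorem \ref{formulae}}
By Theorem \ref{duality}, the functional $[u]^*\circ\oind_\cU$ takes the value $\delta_{uv}$ on $\ind_\cT(v)$ for $v\in\Indec(\cU)$. This proves (1).

For (2), put $H=\Hom(-,\Sigma u^*)$. By (C2), $H(u)=k\delta$ and $H$ vanishes on the other indecomposables of $\cU$. So if $u$ has multiplicity $m$ in $v\in\cU$, the morphisms $v\to\Sigma u^*$ are the rows
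\begin{equation}\label{rows}
(\lambda_1\delta,\dots,\lambda_m\delta,0),\qquad\lambda_i\in k.
\end{equation}
For $t\in\cT$, choose a triangle $t\xrightarrow{\alpha}u^0\to u^1\xrightarrow{\gamma}\Sigma t$ with $u^i\in\cU$. Part (1) and the exact sequence
\[
H(\Sigma t)\xrightarrow{H(\gamma)}H(u^1)\longrightarrow H(u^0)\xrightarrow{H(\alpha)}H(t)
\]
give $\langle c,[t]\rangle=\dim H(u^0)-\dim H(u^1)=\rank H(\alpha)-\rank H(\gamma)$.

Every morphism $u^0\to\Sigma u^*$ factors through $\delta$ by \eqref{rows}. Every morphism $t\to u$ factors through $\alpha$, since $\Hom(\Sigma^{-1}u^1,u)=0$. Hence $H(\alpha)$ and $\Hom(t,\delta)$ have the same image, and
\begin{equation}\label{difference}
\langle c,[t]\rangle=\rank\Hom(t,\delta)-\rank H(\gamma).
\end{equation}

Suppose $\delta\notin[\Sigma\cT]$. Then no nonzero row \eqref{rows} lies in $[\Sigma\cT]$. The image of $H(\gamma)$ consists of rows factoring through $\Sigma t$, so $H(\gamma)=0$. Thus \eqref{difference} is the asserted formula, and $c$ is positive.

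Suppose $\delta\in[\Sigma\cT]$. Then $\Hom(t,\delta)=0$ for all $t\in\cT$, so $c\leq0$ by \eqref{difference}. As $c\neq0$, it is not positive. \qed

\section{Background on the categories $\cC(Z)$}\label{background}

\subsection{Triangulations}
For $p\neq q$ in $S^1$, we write $(p,q)$, $[p,q)$, $[p,q]$ and so on for the intervals running counterclockwise from $p$ to $q$, and we set $[p,p]=\{p\}$. Chains of inequalities between points of $S^1$ refer to the cyclic order. A chord \emph{crosses} $\{p,q\}$ if it has one endpoint in $(p,q)$ and one in $(q,p)$.

An infinite set $Z\subset S^1$ is \emph{admissible} if it contains none of its limit points and approaches each of them from both sides. Fix such a set. Its elements are called \emph{vertices}. Each vertex $z$ has a predecessor $z^-$ and a successor $z^+$. A \emph{diagonal} is a chord joining two vertices which are not neighbours.

Let $T$ be a set of diagonals and $p$ a limit point of $Z$. Suppose that $x_n$ and $y_n$ are vertices converging to $p$ from opposite sides. If $\{x_n,y_n\}\in T$ for all $n$, these diagonals form a \emph{leapfrog}, and we call $p$ a \emph{leapfrog point}. If $\{z,x_n\},\{z,y_n\}\in T$ for all $n$, these diagonals form a \emph{fountain} with \emph{base} $z$, and we call $p$ a \emph{fountain point}.

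A \emph{triangulation} is a maximal set of pairwise noncrossing diagonals for which every limit point of $Z$ is a leapfrog point or a fountain point. No point is both, since a leapfrog and a fountain with the same limit would cross. (We follow \cite[Definition 0.4]{GHJ}. In \cite{JY} the diagonals of a leapfrog are arranged in a zigzag. In either convention, the leapfrog points of a triangulation are its limit points without a fountain.)

The \emph{dual quiver} $Q_T$ has vertex set $T$, and an arrow $s\to t$ whenever $t$ follows $s$ counterclockwise around a triangle of $T$. In particular, a triangle whose three sides are diagonals in $T$ gives an oriented $3$-cycle.

\subsection{The cluster categories of type $A_\infty$}
Igusa and Todorov \cite[Section 2.4]{IT} constructed a Hom-finite Krull--Schmidt 2-CY triangulated category $\cC(Z)$ whose indecomposable objects are the diagonals of $Z$. We use only the following facts about it. The first two are from \cite{IT}; see \cite[Section 2, (iv)--(vii)]{GHJ}. The third is \cite[Theorems 0.5 and 0.6]{GHJ}; see also \cite{SvR}.
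\begin{enumerate}
\item[(Z1)] For diagonals $x$ and $w$, the space $\Hom(x,\Sigma w)$ is one-dimensional if they cross and zero otherwise.
\item[(Z2)] Let $x=\{x_0,x_1\}$ and $w=\{w_0,w_1\}$ with $x_0<w_0<x_1<w_1$. A nonzero morphism $x\to\Sigma w$ factors through a diagonal $s$ if and only if $s$ has an endpoint in each of $[x_0,w_0)$ and $[x_1,w_1)$.
\item[(Z3)] The cluster tilting subcategories are the additive hulls $\cT(T)$ of the triangulations $T$. Their quivers have no loops or $2$-cycles.
\end{enumerate}

\section{Chains of caps}\label{caps}

From now on $T$ is a triangulation of $Z$. This section is purely combinatorial.

\subsection{Caps and tips}
The \emph{caps} of a diagonal $\{p,q\}\in T$ are the open intervals $(p,q)$ and $(q,p)$. For a cap $A$, we denote its diagonal by $\partial A$ and the opposite cap by $A'$. Since the diagonals of $T$ do not cross,
\begin{equation}\label{nested}
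\text{a cap containing an endpoint of $\partial A$ strictly contains $A$ or $A'$.}
\end{equation}
It follows that two caps $A,B$ are nested whenever $A\cap B$ and $A'\cap B'$ are nonempty. Indeed, if $B\not\subseteq A$, then $B$ contains an endpoint of $\partial A$, and it cannot contain $A'$.

For nonempty $P,Q\subset S^1$, the set of diagonals separating $P$ from $Q$,
\[
T(P,Q)=\{\partial A\mid A\text{ is a cap with }P\subseteq A\text{ and }Q\subseteq A'\},
\]
is therefore totally ordered by inclusion of the caps containing $P$. The set $T(Q,P)$ is the same set with the opposite order. When $P$ and $Q$ are points, this agrees with the notation $T(e,f)$ of the introduction.

A vertex $z$ is an \emph{ear} if $\{z^-,z^+\}\in T$. By maximality of $T$, this happens exactly when $z$ is not an endpoint of any diagonal in $T$. Thus no tip is an endpoint of a diagonal in $T$. An ear $z$ is the only tip in the cap $(z^-,z^+)$, and a leapfrog point lies in arbitrarily short caps. Hence
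\begin{equation}\label{separate}
T(e,F)\neq\varnothing\quad\text{for each tip $e$ and each finite nonempty set $F$ of other tips.}
\end{equation}

\subsection{The limit of a chain}
By a \emph{chain} we mean a nonempty set of caps which is totally ordered by inclusion.

\begin{lemma}\label{chain}
Let $\cA$ be a chain without a least member, and let $K=\bigcap_{A\in\cA}\overline A$. Then either
\begin{enumerate}
\item[(i)] $K$ consists of one leapfrog point, which lies in every member of $\cA$; or
\item[(ii)] $K=[p,q]$, where one of $p,q$ is the limit point of a fountain and the other is its base.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=[p,q]$, and choose a strictly decreasing sequence of members $(p_n,q_n)$ of $\cA$ with $p_n\to p$ and $q_n\to q$. The sequences $p_n$ and $q_n$ are not both eventually constant, so by symmetry we may assume that $p$ is a limit point of $Z$. It is then not a vertex, so it lies in every member of $\cA$. If $p=q$, the diagonals $\{p_n,q_n\}$ form a leapfrog and (i) holds.

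Let $p\neq q$. No diagonal in $T$ crosses the chord $\{p,q\}$, as it would cross $\{p_n,q_n\}$ for large $n$. But a leapfrog converging to $p$ would cross this chord, and so would a fountain converging to $p$ with base other than $q$. Hence there is a fountain converging to $p$ with base $q$.
\end{proof}

\begin{corollary}\label{extremes}
\begin{enumerate}
\item Let $P=(a,b)$, where neither $a$ nor $b$ is a fountain point. If $T(P,Q)$ is nonempty, then it has a least element.
\item Every chain has a tip in its intersection.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose not, and apply Lemma \ref{chain} to the chain of caps $A$ with $P\subseteq A$ and $Q\subseteq A'$. Since $K\supseteq[a,b]$, case (ii) holds. Say $K=[p,q]$ with $p$ the fountain point, the other case being symmetric. As $p\ne a$, the fountain contains a diagonal $\{z,q\}$ with $z\in(p,a)$. Then $P\subseteq(z,q)\subseteq K$, so the cap $(z,q)$ belongs to the chain. Its closure misses $p\in K$, a contradiction.

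(2) We may enlarge the chain to a maximal one. Suppose it has a least member. That cap contains no other cap, so by \eqref{nested} it contains no endpoint of a diagonal in $T$. It does contain a vertex, which is therefore an ear. Suppose there is no least member. In case (ii) of Lemma \ref{chain} the fountain would provide a new cap inside $K$, contradicting maximality. So case (i) holds.
\end{proof}

\subsection{Segments}
A \emph{segment} is a subset of $T$ of the form $T(A,B)$, where $A$ and $B$ are disjoint caps. It has least element $\partial A$ and greatest element $\partial B$. For example, each singleton $\{\partial A\}=T(A,A')$ is a segment.

\begin{lemma}\label{segments}
The segments contained in $T(P,Q)$ are exactly the closed intervals $[s,t]$, $s\leq t$, of this ordered set.
\end{lemma}

\begin{proof}
Given $s\leq t$, let $A$ be the cap of $s$ containing $P$ and $B$ the cap of $t$ containing $Q$. They are disjoint, and $[s,t]=T(A,B)$ by definition of the order.

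Conversely, a segment $T(A,B)$ is determined by the set $\{\partial A,\partial B\}$. Indeed, it is a singleton if $\partial A=\partial B$, and two different diagonals have only one pair of disjoint caps. So if it lies in $T(P,Q)$, it is the interval between $\partial A$ and $\partial B$.
\end{proof}

\section{The positive $c$-vectors of $\cC(Z)$}\label{cvectors}

We regard $\Ksp(\cT(T))^*$ as the group of functions $T\to\ZZ$, and write $1_S$ for the characteristic function of $S\subseteq T$.

\begin{theorem}\label{classification}
We have $C^+=\{1_S\mid S\text{ is a segment}\}$.
\end{theorem}

\begin{proof}
Consider crossing diagonals $u=\{u_0,u_1\}$ and $w=\{w_0,w_1\}$, with $u_0<w_0<u_1<w_1$. Let $\delta$ span $\Hom(u,\Sigma w)$, and put
\[
P=(u_0,w_0^+),\qquad Q=(u_1,w_1^+).
\]
For $t\in T$, the map $\Hom(t,\delta)$ has rank at most one by (Z1). The rank is one exactly when a nonzero morphism $t\to\Sigma w$ factors through $u$. By (Z2), this means that $t$ has an endpoint in each of $[w_1^+,u_0]$ and $[w_0^+,u_1]$. These are the two components of $S^1\setminus(P\cup Q)$, so
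\begin{equation}\label{support}
\rank\Hom(t,\delta)=1_{T(P,Q)}(t).
\end{equation}

Let $c=c_{\cT(T)}(u,\cU)$ be positive. The diagonal $w=u^*$ crosses $u$ by (C2) and (Z1), so $c=1_{T(P,Q)}$ by Theorem \ref{formulae}(2) and \eqref{support}. Since $c\neq0$, Corollary \ref{extremes}(1) applies to $T(P,Q)$ and to $T(Q,P)$. Thus $T(P,Q)$ has a least and a greatest element, and it is a segment by Lemma \ref{segments}.

Conversely, let $A=(a_0,a_1)$ and $B=(b_0,b_1)$ be disjoint caps. Take
\[
(u_0,w_0,u_1,w_1)=(a_0,a_1^-,b_0,b_1^-).
\]
These four corners are distinct and in cyclic order, and they give $P=A$ and $Q=B$. Let $V$ consist of all diagonals $\{x,z\}$ such that $x$ is a corner and $z\in(x,\tilde x]$, where $\tilde x$ is the next corner. The set $V$ is noncrossing and has a fountain at every limit point of $Z$.

A diagonal crossing nothing in $V$ is $u$, or $w$, or has both endpoints $z_1<z_2$ in some $[x,\tilde x]$. In the last case it lies in $V$, for if $z_1\neq x$ it would cross $\{x,z_1^+\}$. Hence $U=V\cup\{u\}$ is a triangulation, and $u^*=w$ in $\cT(U)$. By \eqref{support}, $\Hom(\partial A,\delta)\neq0$, so $\delta\notin[\Sigma\cT(T)]$. Theorem \ref{formulae}(2) now gives $c_{\cT(T)}(u,\cT(U))=1_{T(A,B)}$.
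\end{proof}

From now on we identify $C^+$ with the poset of segments under inclusion.

\section{The sets $X_{e,f}$ and Borel subalgebras}\label{borel}

In this section we identify each $X_{e,f}$ with a set of roots, and determine which ordered sets occur.

\subsection{Intervals and roots}
Let $e\neq f$ be tips and $Y=T(e,f)$. This set is nonempty by \eqref{separate}, and it is at most countable because $Z$ is discrete. By Theorem \ref{classification} and Lemma \ref{segments},
\begin{equation}\label{intervals}
X_{e,f}=\{1_{[y,z]}\mid y\leq z\text{ in }Y\}.
\end{equation}

\begin{proposition}\label{roots}
The ordered set $Y$ is sequential, and $X_{e,f}$ is additively isomorphic to $\Delta^+(Y_\ext)$.
\end{proposition}

\begin{proof}
Let $(p,q)$ be the cap of $y\in Y$ containing $e$. A strictly larger cap contains $(p^-,q)$ or $(p,q^+)$, so
\[
\{z\in Y\mid z>y\}=T\big((p^-,q),f\big)\cup T\big((p,q^+),f\big).
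\]
By Corollary \ref{extremes}(1), this set is empty or has a least element. Interchanging $e$ and $f$ gives predecessors, so $Y$ is sequential.

Every $y\in Y$ thus has an immediate predecessor $y^-$ in $Y_\ext$, and $\Delta^+(Y_\ext)$ consists of the elements $\epsilon_z-\epsilon_{y^-}$ with $y\leq z$ in $Y$. The homomorphism
\[
\Phi\colon\bigoplus_{z\in Y_\ext}\ZZ\epsilon_z\longrightarrow\Ksp(\cT(T))^*,\qquad
\epsilon_z\longmapsto 1_{\{x\in Y\,\mid\,x\leq z\}},
\]
sends $\epsilon_z-\epsilon_{y^-}$ to $1_{[y,z]}$. So it maps $\Delta^+(Y_\ext)$ onto $X_{e,f}$ by \eqref{intervals}.

Let $a=\sum a_z\epsilon_z$ be a nonzero element of the span of $\Delta^+(Y_\ext)$. Since $\sum a_z=0$, the largest $z$ with $a_z\neq0$ is not $-\infty$, and $\Phi(a)$ takes the value $a_z$ at $z$. Hence $\Phi$ is injective on this span.
\end{proof}

\subsection{Realizing sequential ordered sets}
The following construction starts from a zigzag and subdivides each of its triangles into a fan.

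\begin{proposition}\label{realize}
Every countably infinite sequential ordered set $Y$ is isomorphic to $T(e,f)$ for two tips $e,f$ of a triangulation $T$ of some admissible set $Z$.
\end{proposition}

\begin{proof}
Since $Y$ is countable, there is a strictly increasing family $(y_n)_{n\in N}$, indexed by an interval $N\subseteq\ZZ$, such that the intervals $I_n=[y_{n-1},y_n]$ with $n-1,n\in N$ cover $Y$.

Let $e$ and $f$ be the leftmost and rightmost points of $S^1$. Choose points $v_n\in S^1$ for $n\in N\cup(N+1)$, moving from left to right and lying alternately in the open upper and lower semicircles. If $N$ is unbounded below, let $v_n\to e$ as $n\to-\infty$. If $N$ is unbounded above, let $v_n\to f$ as $n\to\infty$.

We embed $I_n$ in the arc $J_n$ which joins $v_{n-1}$ to $v_{n+1}$ within their semicircle. Choose positive numbers $\lambda_x$, for $x\in I_n\setminus\{y_n\}$, whose sum is the length of $J_n$. Let $\iota_n(y)\in J_n$ be the point at arc length $\sum_{x<y}\lambda_x$ from $v_{n-1}$. For $x\ne y_n$ with immediate successor $x^+$, there is a gap of length $\lambda_x$ between $\iota_n(x)$ and $\iota_n(x^+)$. Since $Y$ is sequential, the image of $\iota_n$ is therefore discrete. The gaps have full total length, so their union is dense in $J_n$. A limit point of the image lies in the closure of no single gap, so it is approached by endpoints of gaps from both sides.

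For $y\in I_n$ put
\[
t_y=\{v_n,\iota_n(y)\}.
\]
This is unambiguous, as $I_n$ and $I_{n+1}$ both give $t_{y_n}=\{v_n,v_{n+1}\}$. Let $T=\{t_y\mid y\in Y\}$. Let $Z$ consist of the endpoints of these chords, together with $e$ if $N$ is bounded below and $f$ if $N$ is bounded above. Then $Z$ is admissible. The $t_y$ are distinct noncrossing diagonals which separate $e$ from $f$ and occur in the order of $Y$. If $e$ or $f$ is a limit point of $Z$, the diagonals $\{v_n,v_{n+1}\}$ give a leapfrog converging to it. Every other limit point is interior to some $J_n$ and has a fountain with base $v_n$.

To see that $T$ is maximal, let $d$ be a diagonal crossing nothing in $T$. It lies in one of the closed regions into which the chords $\{v_n,v_{n+1}\}$ cut the disc. A region containing $e$ or $f$ has three vertices, and its only diagonal is in $T$. Any other region has vertex set $\{v_n\}\cup\Image\iota_n$. A diagonal with both endpoints in $\Image\iota_n$ crosses the chord from $v_n$ to a vertex between them. So $d$ ends at $v_n$ and belongs to $T$.

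Thus $T$ is a triangulation and $T(e,f)=T\cong Y$. Each of $e,f$ is either a leapfrog point or a vertex lying on no diagonal of $T$, and hence is a tip.
\end{proof}

\section{Maximal ideals and the proof of Theorem \ref{main}}\label{ideals}

\subsection{Maximal ideals are given by pairs of tips}

\begin{proof}[Proof of Theorem \ref{main}\textup{(1)}]
Each $X_{e,f}$ is downward closed by definition. By \eqref{intervals} it is nonempty, and any two of its elements lie in a third. So it is an ideal. It remains to show that every ideal lies in some $X_{e,f}$, and that $X_{e,f}\subseteq X_{g,h}$ forces $\{e,f\}=\{g,h\}$.

Let $X$ be an ideal and $L\subseteq T$ the union of its segments. Fix a cap $A$ with $\partial A\in L$. A diagonal has at most one cap comparable with $A$ under inclusion, because its two caps are disjoint and have dense union.

For $s,t\in L$, some segment $T(B,D)\in X$ contains $\partial A$, $s$ and $t$. The caps of its diagonals fall into two opposite chains, those containing $B$ and those containing $D$, and $A$ belongs to one of them. Hence $s$ and $t$ do have caps $A_s$ and $A_t$ comparable with $A$, and these are comparable with each other. Therefore $\{A_t\mid t\in L\}$ is a chain, and so is $\{A_t'\mid t\in L\}$. Corollary \ref{extremes}(2) gives tips $e\in\bigcap A_t$ and $f\in\bigcap A_t'$. Then $e\ne f$ and $L\subseteq T(e,f)$, that is, $X\subseteq X_{e,f}$.

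Now suppose $X_{e,f}\subseteq X_{g,h}$. Since singletons are segments, $T(e,f)\subseteq T(g,h)$. If $e\notin\{g,h\}$, then \eqref{separate} gives a diagonal separating $e$ from $\{f,g,h\}$. It lies in $T(e,f)$ but not in $T(g,h)$, which is impossible. So $e\in\{g,h\}$, and likewise $f\in\{g,h\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(3)} and \textup{(4)}]
Part (3) is contained in Proposition \ref{roots}. By Propositions \ref{roots} and \ref{realize}, the infinite ordered sets $Y=T(e,f)$ are, up to isomorphism, exactly the countably infinite sequential ones. If such a set has a least element, then it begins with a copy of $\NN$. So $Y_\ext\cong Y$ in all cases, and (4) follows.
\end{proof}

\subsection{The acyclic case}

\begin{proof}[Proof of Theorem \ref{main}\textup{(2)}]
Suppose that $T$ has three distinct tips $e_0<e_1<e_2$, indexed modulo $3$. The set $T\big((e_{i+1},e_{i+2}),e_i\big)$ is nonempty by \eqref{separate}, and it has a least element by Corollary \ref{extremes}(1). In other words, there is a largest cap $A_i=(p_i,q_i)$ containing $e_i$ and neither of the other two tips. We have
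\[
p_0<e_0<p_1<e_1<p_2<e_2.
\]
Since tips lie in the closure of $Z$, the three chords $\{p_i,p_{i+1}\}$ are diagonals.

Every $t\in T$ has a cap $B$ containing at most one of $e_0,e_1,e_2$. If $p_i\in B$, then $B$ strictly contains $A_i$ or $A_i'$ by \eqref{nested}. The first contradicts the choice of $A_i$, and the second puts two of the tips in $B$. So $B$ contains no $p_i$, and $t$ crosses none of the diagonals $\{p_i,p_{i+1}\}$. By maximality, all three belong to $T$, and they give a cycle in $Q_T$.

Hence, if $Q_T$ has no cycles, there are at most two tips. Every cap contains a tip by Corollary \ref{extremes}(2). So there are exactly two tips $e$ and $f$, and every diagonal in $T$ separates them. Thus $C^+=X_{e,f}$, which is the only maximal ideal by (1).
\end{proof}

\end{document}
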